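\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Span}{span}

\title[A one-scale proof of spectral convergence]
{A one-scale proof of spectral convergence for
$\eps$-graph and $k$-NN graph Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Calder and Garc\'ia Trillos on the
convergence of eigenvalues and eigenvectors of graph Laplacians built from
random samples of a manifold. One argument covers $\eps$-graphs and $k$-NN
graphs, in both of their bandwidth regimes. It uses one partition of unity,
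Bernstein's inequality and Liouville's theorem. It needs no transport map,
sharp interpolation inequality, pointwise consistency theorem or multiscale
decomposition. The resulting bound is also stronger: the error is linear in
the bandwidth down to $(\log n/n)^{1/(m+2)}$, rather than
$(\log n/n)^{1/(m+4)}$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting}
Let $M\subset\R^D$ be a smooth, compact, connected $m$-dimensional submanifold
without boundary, with geodesic distance $d$ and volume element $dx$. Let
$\mu=\rho\,dx$ be a probability measure with $0<\rho\in C^{1,\alpha}(M)$ for
some $\alpha>0$. Let $x_1,\dots,x_n$ be independent samples from $\mu$, with
empirical measure $\mu_n$. We write $\ip\cdot\cdot$ and $\|\cdot\|$ for
$L^2(\mu)$, and $\ip\cdot\cdot_n$ and $\|\cdot\|_n$ for $L^2(\mu_n)$. Functions
on $M$ are restricted to the sample without comment.

Let $\eta:[0,\infty)\to[0,\infty)$ be non-increasing, with $\eta(1/2)>0$ and
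$\eta=0$ on $(1,\infty)$. Put $\sigma=\int_{\R^m}v_1^2\,\eta(|v|)\,dv$, and let
$\alpha_m$ be the volume of the unit ball of $\R^m$. Each graph is described by
a bandwidth $h$, radii $R_i$ and a function $r$ on $M$.
\begin{itemize}
\item For the \emph{$\eps$-graph}, $h=R_i=\eps$ and $r\equiv1$.
\item For the \emph{$k$-NN graph}, $h=(k/(\alpha_mn))^{1/m}$ and
$r=\rho^{-1/m}$, and $R_i$ is the Euclidean distance from $x_i$ to the $k$th
nearest of the other sample points.
\end{itemize}
In both cases the weights and the graph Laplacian are
\[
w_{ij}=\eta\Big(\frac{|x_i-x_j|}{\max(R_i,R_j)}\Big),\qquad
Lu(x_i)=\frac1{nh^{m+2}}\sum_jw_{ij}\big(u(x_i)-u(x_j)\big).
\]
The limit operator is $Af=-\rho^{-1}\operatorname{div}(\kappa\nabla f)$, where
$\kappa=\frac\sigma2\rho^2r^{m+2}$. In the notation of \cite{CG}, $L$ is
$\mathcal L^\eps$ or $\mathcal L^k$, and $A$ is $\sigma_\eta\Delta_\rho$ or
$\sigma_\eta\Delta^{NN}_\rho$. The two Dirichlet forms are
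\begin{align*}
E_n(u,f)&=\ip u{Lf}_n=\frac1{2n^2h^{m+2}}\sum_{i,j}w_{ij}
\big(u(x_j)-u(x_i)\big)\big(f(x_j)-f(x_i)\big),\\
E(g,f)&=\int_M\kappa\,\nabla g\cdot\nabla f\,dx .
\end{align*}
We write $E_n(u)=E_n(u,u)$, $E(g)=E(g,g)$ and
$\|u\|_{1,n}^2=\|u\|_n^2+E_n(u)$. Let $\nu_1\le\nu_2\le\cdots$ and
$\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $L$ and $A$, with
orthonormal eigenbases $(u_l)$ and $(f_l)$. Then $\nu_1=\lambda_1=0<\lambda_2$.

The positive constants $C,c$, and those implicit in $O(\cdot)$ and $\asymp$,
depend only on $M,\rho,\eta$. A subscript $l$ allows dependence on $l$ as well.

\subsection{Known results}
Assume in addition that $\rho\in C^{2,\alpha}$ and that $\eta$ is Lipschitz on
$[0,1]$. The four main theorems of Calder and Garc\'ia Trillos
\cite[\S\S2.2--2.3]{CG} involve auxiliary parameters $\theta>0$ and
$n^{-1/m}\le\delta\le Ch$. Under smallness conditions that for $l\ge2$ include
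$h+\theta\le c_l$, they state the following for both graphs. Here $u$ is any
unit eigenvector for $\nu_l$, and $f$ is a suitable unit eigenfunction for
$\lambda_l$.
\begin{enumerate}
\item[(I)] With probability at least $1-Cne^{-cn\theta^2\delta^m}$,
\[
|\nu_l-\lambda_l|\le C\Big(h(1+\sqrt{\lambda_l})+\frac\delta h+\theta\Big)\lambda_l,
\qquad
\|u-f\|_n\le C_l\Big(h+\frac\delta h+\theta\Big)^{1/2}+C_l\delta .
\]
\item[(II)] With probability at least
$1-Cne^{-cn\theta^2\delta^m}-Cne^{-cnh^{m+4}}$,
\[
|\nu_l-\lambda_l|+\|u-f\|_n\le C_lh .
\]
\end{enumerate}

Their proof has two stages. Statement (I) follows Burago, Ivanov and Kurylev
\cite{BIK} and Garc\'ia Trillos, Gerlach, Hein and Slep\v cev \cite{GGHS}. An
$\infty$-optimal transport map and a specially designed mollifier give maps
between graph and manifold that increase energy by at most a factor $1+o(1)$.
Statement (II) combines (I) with the pointwise convergence $Lf\to Af$. The
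estimates in both stages have to be redone for the $k$-NN graph, whose
neighbourhoods vary in size and are not symmetric.

Later work gives better rates for graphs of constant bandwidth. Garc\'ia
Trillos, Li and Venkatraman \cite{GLV} measure $Lf-Af$ in a discrete $H^{-1}$
norm, by means of a multiscale Poincar\'e inequality. For Lipschitz kernels they
obtain the error $\eps^2\log(1/\eps)$ when $\eps\ge C(\log n/n)^{1/(m+4)}$.
Divol \cite{Div} simplifies the multiscale argument using spline systems and
extends it to metric measure spaces. For continuous kernels and simple
eigenvalues he obtains a relative error of order $(nh^m)^{-1/2}$, measured
against the nonlocal operator of the same bandwidth. Heat kernel methods treat
Gaussian weights \cite{CW,Wahl}, and homogenization treats sparse Poisson clouds
in Euclidean space \cite{AV}. These papers do not treat the $k$-NN graph. Better
pointwise rates are known for variants of that graph \cite{CTW}, but I know of
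no proof of (I) and (II) for it other than that of \cite{CG}.

\subsection{What is new}
We prove the following statement, which contains (I) and (II).

\begin{theorem}\label{main}
For either graph, let $h\le t\le c$. With probability at least
$1-Cn\exp(-cnh^mt^2)$, the following hold for every $l$ such that $t\le c_l$.
\begin{enumerate}
\item[(a)] $|\nu_l-\lambda_l|\le C\,(t+h\sqrt{\lambda_l})\,\lambda_l$.
\item[(b)] For every $u$ with $Lu=\nu_lu$ and $\|u\|_n=1$, there is an $f$ with
$Af=\lambda_lf$ and $\|f\|=1$ such that $\|u-f\|_{1,n}\le C_l\,t$.
\end{enumerate}
\end{theorem}

To obtain (I), take $t=h+\theta$ and note that $h^mt^2\ge c\,\delta^m\theta^2$.
To obtain (II), take $t=h$. For $l=1$ no smallness is needed in (I) and (II):
we have $\nu_1=\lambda_1$, and if $t>c_1$ then $\|u-1\|_n\le2\le Ct$.

Theorem \ref{main} gives (II) with $h^{m+2}$ in place of $h^{m+4}$, removes the
square root from (I), and assumes less about $\rho$ and $\eta$. For the $k$-NN
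graph with $\log n\ll k\ll n$ it gives the error
$O_l\big((k/n)^{1/m}+\sqrt{\log n/k}\,\big)$, which appears to be new. For
$\eps$-graphs it does not recover the second-order bias of \cite{GLV}.

The main contribution is the proof. For an eigenfunction $f$, we bound $Lf$
pointwise only by $O(t/h)$, which may be large. We then test $Lf$ against a
function $u$ of bounded energy, split as $u=(u-Iu)+Iu$, where $Iu$ is a local
average at scale $h$. The first part has norm $O(h)$, which cancels the factor
$1/h$. The gradient of the second part is a combination of \emph{fixed} local
vector fields, with coefficients controlled by the energy of $u$; see
\eqref{whitney}. Each field is handled by Bernstein's inequality.

This identity replaces the multiscale arguments of \cite{GLV,Div}. The energy of
$Iu$ is needed only up to a constant factor, so the transport map and the
special mollifier of \cite{CG} are unnecessary. Only the leading-order shape of
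a neighbourhood matters, so the $k$-NN graph costs one extra paragraph, in Lemma
\ref{vertex}.

Several ingredients are borrowed. Measuring consistency in the dual energy norm
goes back to Strang \cite{Str}, and was brought to this problem in \cite{GLV}.
The operator $I$ is a quasi-interpolant in the style of Cl\'ement \cite{Cle}.
The vector fields are, up to antisymmetrization, Whitney's $1$-forms \cite{Whi}.
Liouville's theorem is used for a related purpose in \cite{BIK}. Steps 3 and 4
of Section \ref{spectral} adapt the Davis--Kahan argument \cite{DK} and the
eigenvalue identity used in \cite{CG}.

\section{Standard tools}\label{tools}

Apart from the min--max principle, we use only the textbook facts listed here.

\subsection*{Elliptic theory \cite{GT}}
We have $\lambda_l\to\infty$, and $E(g)=\sum_l\lambda_l\ip g{f_l}^2$ for smooth
$g$. Eigenfunctions are $C^2$. If $Af=\lambda f$ with $\|f\|=1$ and
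$\lambda\ge\lambda_2$, then the identity $E(f)=\lambda$ and the $H^2$ estimate
give
\begin{equation}\label{elliptic}
\|\nabla f\|\le C\sqrt\lambda,\qquad\|\nabla^2f\|\le C\lambda .
\end{equation}

\subsection*{Geometry \cite{Cha}}
Tangent vectors are regarded as vectors in $\R^D$, and $B(x,s)$ is a geodesic
ball. A geodesic $\gamma(s)=\exp_x(sv)$ satisfies $|\gamma''|\le C|v|^2$, so
$\exp_xv=x+v+O(|v|^2)$. For small $v$, the Jacobian of $\exp_x$ at $v$ is
$1+O(|v|)$. Also $d(x,y)=|x-y|(1+O(|x-y|))$. Hence a geodesic or Euclidean ball
of small radius $s$ about $x$ has $\mu$-measure $\alpha_m\rho(x)s^m(1+O(s))$.
\emph{Liouville's theorem} says that for each $s$ the map
$(x,v)\mapsto(\gamma(s),\gamma'(s))$ preserves the measure $dv\,dx$ on the
tangent bundle. This map also preserves $|v|$.

\subsection*{The kernel}
Put $\eta_s(v)=\eta(|v|/s)$ for $v\in\R^m$. Monotonicity, scaling and radial
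symmetry give
\begin{equation}\label{kernel}
\int|\eta_s-\eta_{s'}|=|s^m-s'^m|\int\eta_1,\qquad
\int\eta_s(v)\,v\,dv=0,\qquad
\int\eta_s(v)(\xi\cdot v)\,v\,dv=\sigma s^{m+2}\xi .
\end{equation}

\subsection*{Probability}
From now on $h\le t\le c$, with $c$ small. We assume $nh^mt^2\ge1$, since
otherwise the theorem is vacuous. Call an event \emph{likely} if it fails with
probability at most $Cn^C\exp(-cnh^mt^2)$. An intersection of $O(n)$ likely
events is likely. Since $p\le p^{1/C}$ for $0\le p\le1\le C$, a likely event has
the probability required in Theorem \ref{main}.

Bernstein's inequality \cite{BLM} says that if $|G|\le1$, then
$|\int G\,d(\mu_n-\mu)|>s$ has probability at most
$2\exp\big(-ns^2/(2\|G\|^2+2s)\big)$. So if $G=O(1)$ vanishes outside a ball of
radius $O(h)$, it is likely that
\begin{equation}\label{bern}
\int G\,d\mu_n=\int G\,d\mu+O(th^m).
\end{equation}
This remains true if $G$ depends on one sample point $x_i$. Indeed, we may
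condition on $x_i$, whose own contribution is $O(1/n)=O(th^m)$. Vector-valued
functions are treated componentwise.

\section{Two sampling estimates}

Put $K=3\max r$. The first lemma says that, seen from one vertex and up to an
error $O(t)$, both graphs are $\eps$-graphs on a flat space.

\begin{lemma}\label{vertex}
It is likely that $R_i=h(r(x_i)+O(t))$ for all $i$, and hence that $w_{ij}=0$
whenever $d(x_i,x_j)>Kh$. Moreover, let $F$ be a fixed Borel function on
$M\times M$ with $F(x,y)=O(1)$ for $d(x,y)\le Kh$, and put
\[
\overline F(x)=\rho(x)\int_{T_xM}\eta_{r(x)}(v)\,F(x,\exp_xhv)\,dv .
\]
Then it is likely that, for all $i$,
\[
\frac1{nh^m}\sum_jw_{ij}F(x_i,x_j)=\overline F(x_i)+O(t).
\]
\end{lemma}

\begin{proof}
The first claim needs proof only for the $k$-NN graph. Let
$s_\pm=hr(x_i)(1\pm\Lambda t)$, where $\Lambda t\le1$. By \eqref{bern}, it is
likely that the number of other sample points within Euclidean distance $s_\pm$
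of $x_i$ is
\[
n\alpha_m\rho(x_i)s_\pm^m+O(tnh^m)=k\big((1\pm\Lambda t)^m+O(t)\big),
\]
with implicit constants independent of $\Lambda$. Choose $\Lambda$ to be a large
constant. Then the two counts lie on opposite sides of $k$, so
$s_-\le R_i\le s_+$.

For either graph, if $d(x_i,x_j)\le Kh$, then both $R_i$ and $R_j$ equal
$h(r(x_i)+O(t))$, and $|x_i-x_j|=d(x_i,x_j)(1+O(h))$. Since $\eta$ is monotone,
\[
w^-(x_i,x_j)\le w_{ij}\le w^+(x_i,x_j),\qquad\text{where}\quad
w^\pm(x,y)=\eta\Big(\frac{d(x,y)}{h(r(x)\pm Ct)}\Big).
\]
If $d(x_i,x_j)>Kh$, all three weights vanish. By splitting $F$ into positive and
negative parts we may assume $F\ge0$, and then it suffices to treat $w^\pm$. By
\eqref{bern} and the substitution $y=\exp_{x_i}hv$, it is likely that
\[
\frac1{nh^m}\sum_jw^\pm(x_i,x_j)F(x_i,x_j)
=\rho(x_i)\int\eta_{r(x_i)\pm Ct}(v)\,F(x_i,\exp_{x_i}hv)\,dv+O(t).
\]
By the first identity in \eqref{kernel}, this is $\overline F(x_i)+O(t)$.
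\end{proof}

Take $F=1$, and then $F=(y-x)/h$, for which $\overline F=O(h)$ by
\eqref{kernel}. It follows that it is likely that, for all $i$,
\begin{equation}\label{moments}
\sum_jw_{ij}\le Cnh^m,\qquad\Big|\sum_jw_{ij}(x_j-x_i)\Big|\le Ctnh^{m+1}.
\end{equation}

For a tangent vector field $V$, let $\int_x^yV$ be its line integral along the
shortest geodesic from $x$ to $y$ if $d(x,y)\le Kh$, and $0$ otherwise. The
second lemma identifies the coefficient $\kappa$.

\begin{lemma}\label{flux}
Let $V=O(1)$ be a fixed continuous tangent vector field that vanishes outside a
ball $B(z,Kh)$. It is likely that
\[
\frac1{2n^2h^{m+2}}\sum_{i,j}w_{ij}\,(x_j-x_i)\int_{x_i}^{x_j}V
=\int_M\kappa V\,dx+O(th^m).
\]
\end{lemma}

\begin{proof}
The function $F(x,y)=h^{-2}(y-x)\int_x^yV$ is $O(1)$, and it vanishes unless
$x\in B:=B(z,2Kh)$. Apply Lemma \ref{vertex} to $F$, and \eqref{bern} to
$\overline F$ and $1_B$. It is then likely that the left side equals
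\[
\tfrac12\int\overline F\,d\mu_n+O\big(t\mu_n(B)\big)
=\tfrac12\int\overline F\,d\mu+O(th^m).
\]
Let $\gamma(s)=\exp_xsv$ with $|v|\le K$. For $0\le s\le h$ we have
$\gamma(h)-x=h\gamma'(s)+O(h^2)$, so
\[
F(x,\gamma(h))=\frac1h\int_0^h\big(V(\gamma(s))\cdot\gamma'(s)\big)\gamma'(s)\,ds+O(h).
\]
For $x\in B$ we may replace $\rho(x)$ and $r(x)$ by $\rho(z)$ and $r(z)$, at a
cost $O(h)$ by \eqref{kernel}. Hence
\[
\int\overline F\,d\mu=\frac{\rho(z)^2}h\int_0^h\!\int_M\!\int_{T_xM}
\eta_{r(z)}(v)\big(V(\gamma(s))\cdot\gamma'(s)\big)\gamma'(s)\,dv\,dx\,ds
+O(h^{m+1}).
\]
By Liouville's theorem, the integral over $(x,v)$ does not depend on $s$. At
$s=0$ it equals $\sigma r(z)^{m+2}\int V\,dx$, by \eqref{kernel}. So
$\frac12\int\overline F\,d\mu=\kappa(z)\int V\,dx+O(h^{m+1})$. Finally,
$\kappa=\kappa(z)+O(h)$ on $B$.
\end{proof}

\section{Comparison of the two Dirichlet forms}

Let $\beta=h\min r/32$, and let $\{z_a\}$ be a maximal $\beta$-separated subset
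of $(M,d)$. It has $O(h^{-m})=O(n)$ points. Fix a smooth
$\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$,
and put
\[
\ph_a=\frac{\chi(d(\cdot,z_a)/\beta)}{\sum_b\chi(d(\cdot,z_b)/\beta)},\qquad
V_{ab}=\ph_b\nabla\ph_a,\qquad B_a=B(z_a,2Kh).
\]
By a volume count, the balls $B_a$ have bounded overlap. So $\{\ph_a\}$ is a
smooth partition of unity with $|\nabla\ph_a|\le C/h$ and
$\int\ph_a\,d\mu\asymp h^m$. Write $a\sim b$ if the supports of $\ph_a$ and
$\ph_b$ meet, allowing $a=b$. Each $a$ has $O(1)$ such neighbours. Sums over
$a\sim b$ run over ordered pairs.

Let $\Omega$ be the likely event on which all of the following hold:
\begin{itemize}
\item the first claim of Lemma \ref{vertex}, and \eqref{moments};
\item \eqref{bern} for all the functions $1_{B_a}$ and $\ph_a\ph_b$ with
$a\sim b$;
\item the conclusion of Lemma \ref{flux} for all the fields $hV_{ab}$ with
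$a\sim b$.
\end{itemize}
\emph{The rest of the proof is deterministic and takes place on $\Omega$.}

Summing over $b$ gives
$\pi_a:=\int\ph_a\,d\mu_n=(1+O(t))\int\ph_a\,d\mu\asymp h^m$. For
$u\in L^2(\mu_n)$ define
\[
\bar u_a=\frac1{\pi_a}\int u\,\ph_a\,d\mu_n,\qquad
Iu=\sum_a\bar u_a\ph_a\in C^\infty(M).
\]
Since $\sum_b\ph_b=1$ and $\sum_a\nabla\ph_a=0$, we have
\begin{equation}\label{whitney}
\nabla Iu=\sum_{a\sim b}(\bar u_a-\bar u_b)\,V_{ab}.
\end{equation}

\begin{lemma}\label{interp}
For every $u\in L^2(\mu_n)$,
\begin{gather}
\|u-Iu\|_n^2+h^m\sum_{a\sim b}(\bar u_a-\bar u_b)^2\le Ch^2E_n(u),\label{local}\\
E(Iu)\le CE_n(u),\qquad\|u\|_n^2\le3\|Iu\|^2+Ch^2E_n(u).\label{stable}
\end{gather}
\end{lemma}

\begin{proof}
If $a\sim b$ and $\ph_a(x_i)\ph_b(x_j)>0$, then $|x_i-x_j|\le8\beta\le R_i/2$,
so $w_{ij}\ge\eta(1/2)$. Hence $\sum_{a\sim b}\ph_a(x_i)\ph_b(x_j)\le Cw_{ij}$.
Therefore the quantities
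\[
Q_{ab}=\iint(u(x)-u(y))^2\ph_a(x)\ph_b(y)\,d\mu_n(x)\,d\mu_n(y)
\]
satisfy $\sum_{a\sim b}Q_{ab}\le Ch^{m+2}E_n(u)$. By Jensen's inequality,
\[
(\bar u_a-\bar u_b)^2\le\frac{Q_{ab}}{\pi_a\pi_b},\qquad
\|u-Iu\|_n^2\le\sum_a\int(u-\bar u_a)^2\ph_a\,d\mu_n\le\sum_a\frac{Q_{aa}}{\pi_a}.
\]
This proves \eqref{local}. The bound on $E(Iu)$ follows from \eqref{whitney} and
\eqref{local}, because the $V_{ab}$ have bounded overlap and
$\int|V_{ab}|^2dx\le Ch^{m-2}$. Finally,
\[
\|Iu\|_n^2-\|Iu\|^2=\sum_{a\sim b}\bar u_a\bar u_b\int\ph_a\ph_b\,d(\mu_n-\mu)
\le Ct\sum_a\pi_a\bar u_a^2\le Ct\|u\|_n^2 .
\]
With \eqref{local} this gives
$\|u\|_n^2\le2\|Iu\|^2+Ct\|u\|_n^2+Ch^2E_n(u)$. We absorb the middle term.
\end{proof}

For a continuous function or tensor field $g$, put $|g|_a=\sup_{B_a}|g|$ and
$[g]=(h^m\sum_a|g|_a^2)^{1/2}$. Then $[g]\le C\sup|g|$. We use $[g]$ in place of
$\sup|g|$ only to make the constant in Theorem \ref{main}(a) independent of $l$.

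\begin{proposition}\label{compare}
For all $u\in L^2(\mu_n)$ and $f\in C^2(M)$,
\begin{align}
|E_n(u,f)-E(Iu,f)|&\le C\big(t[\nabla f]+h[\nabla^2f]\big)E_n(u)^{1/2},\label{energy}\\
|\ip uf_n-\ip{Iu}f|&\le C\big(t[f]+h[\nabla f]\big)\|u\|_n.\label{mass}
\end{align}
\end{proposition}

\begin{proof}
Put $e_a=t|\nabla f|_a+h|\nabla^2f|_a$ and $e=(h^m\sum_ae_a^2)^{1/2}$, so that
$e\le t[\nabla f]+h[\nabla^2f]$. Since $h\le t$, Taylor's formula along
geodesics from $z_a$ gives, for $x,y\in B_a$,
\begin{equation}\label{taylor}
f(y)-f(x)=\nabla f(z_a)\cdot(y-x)+O(he_a),\qquad
\nabla f(x)=\nabla f(z_a)+O(e_a).
\end{equation}
We split $E_n(u,f)=E_n(u-Iu,f)+E_n(Iu,f)$.

\emph{The term $E_n(u-Iu,f)$.} If $x_i\in\supp\ph_a$, all its neighbours lie in
$B_a$. Then \eqref{taylor} and \eqref{moments} give $|Lf(x_i)|\le Ce_a/h$. Thus
$\|Lf\|_n^2=\sum_a\int|Lf|^2\ph_a\,d\mu_n\le Ce^2/h^2$, and by \eqref{local},
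\[
|E_n(u-Iu,f)|\le\|u-Iu\|_n\|Lf\|_n\le Ce\,E_n(u)^{1/2}.
\]

\emph{The term $E_n(Iu,f)$.} Integrating \eqref{whitney} along each edge gives
\[
E_n(Iu,f)-E(Iu,f)=\sum_{a\sim b}(\bar u_a-\bar u_b)Z_{ab},
\]
where
\[
Z_{ab}=\frac1{2n^2h^{m+2}}\sum_{i,j}w_{ij}\big(f(x_j)-f(x_i)\big)\int_{x_i}^{x_j}V_{ab}
\;-\;\int_M\kappa\,\nabla f\cdot V_{ab}\,dx .
\]
Only edges with both ends in $B_a$ contribute to $Z_{ab}$. Their line integrals
are $O(1)$. Their total weight is $O(n^2h^{2m})$, by \eqref{moments} and
$\mu_n(B_a)\le Ch^m$. Now insert \eqref{taylor}. The remainders contribute
$O(h^{m-1}e_a)$, both in the sum and in the integral. By Lemma \ref{flux} for
$hV_{ab}$, the main terms cancel up to $O(th^{m-1}|\nabla f(z_a)|)$. So
$|Z_{ab}|\le Ch^{m-1}e_a$. By Cauchy--Schwarz and \eqref{local},
\[
|E_n(Iu,f)-E(Iu,f)|
\le Ce\Big(h^{m-2}\sum_{a\sim b}(\bar u_a-\bar u_b)^2\Big)^{1/2}
\le Ce\,E_n(u)^{1/2}.
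\]
This proves \eqref{energy}.

For \eqref{mass}, note that $\ip{Iu}f=\ip u{\sum_a\hat f_a\ph_a}_n$, where
$\hat f_a=\pi_a^{-1}\int f\ph_a\,d\mu$. On $\supp\ph_a$ we have
$f-\hat f_a=O(t|f|_a+h|\nabla f|_a)$. By Jensen's inequality,
\[
\Big\|f-\sum_a\hat f_a\ph_a\Big\|_n^2\le\sum_a\int(f-\hat f_a)^2\ph_a\,d\mu_n
\le C\big(t[f]+h[\nabla f]\big)^2.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}\label{spectral}

Throughout, $t\le c_l$, and we decrease $c_l$ finitely many times.

Let $f$ be a unit eigenfunction with eigenvalue $\lambda=\lambda_l$. We claim
that for all $u\in L^2(\mu_n)$,
\begin{equation}\label{residual}
|\ip u{(L-\lambda)f}_n|
\le C(t+h\sqrt\lambda)\big(\sqrt\lambda\,E_n(u)^{1/2}+\lambda\|u\|_n\big)
\le C_l\,t\,\|u\|_{1,n}.
\end{equation}
If $\lambda=0$, then $f$ is constant and the claim is trivial, so let
$\lambda\ge\lambda_2$. The eigenspace is a finite-dimensional subspace of
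$C^2(M)$. So for $h\le c_l$ and $g\in\{f,\nabla f,\nabla^2f\}$, the function
$|g|$ oscillates by at most $1$ on each $B_a$. Hence
\[
[g]^2\le C\sum_a\int(|g|+1)^2\ph_a\,d\mu\le C(\|g\|+1)^2.
\]
By \eqref{elliptic}, $[f]\le C$, $[\nabla f]\le C\sqrt\lambda$ and
$[\nabla^2f]\le C\lambda$. Since $E(Iu,f)=\lambda\ip{Iu}f$, Proposition
\ref{compare} gives \eqref{residual}.

We also have, for $i,j\le l$,
\begin{equation}\label{gram}
\ip{f_i}{f_j}_n=\ip{f_i}{f_j}+O_l(t),\qquad\|f_i\|_{1,n}\le C_l .
\end{equation}
The first estimate follows from \eqref{mass} and $\sup|If_i-f_i|\le C_lh$. The
second follows from \eqref{moments}, since edges have length at most $Kh$.

\subsection*{Step 1: $\nu_l\le\lambda_l+C_lt$}
By \eqref{residual} and \eqref{gram},
$E_n(f_i,f_j)=\lambda_j\ip{f_i}{f_j}+O_l(t)$ for $i,j\le l$. By \eqref{gram},
the restrictions of $f_1,\dots,f_l$ span an $l$-dimensional space; in particular
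$n\ge l$. On this space $E_n(f)\le(\lambda_l+C_lt)\|f\|_n^2$. The min--max
principle gives the claim.

\subsection*{Step 2: $\nu_l\ge\lambda_l-C_lt$}
Choose a unit vector $u\in\Span(u_1,\dots,u_l)$ such that $Iu$ is orthogonal to
$f_1,\dots,f_{l-1}$. By Step 1, $E_n(u)\le\nu_l\le\lambda_l+1$. So
\eqref{stable} gives $\|Iu\|^2\ge1/4$ and $E(Iu)\le C(\lambda_l+1)$. For a large
deterministic $N=N(l)$, we therefore have
\[
\sum_{i>N}\ip{Iu}{f_i}^2\le\frac{E(Iu)}{\lambda_{N+1}}\le\frac18 .
\]
Hence $\ip{Iu}{f_i}^2\ge1/(8N)$ for some $i$ with $l\le i\le N$. By
\eqref{mass}, $\ip u{f_i}_n^2\ge1/(16N)$. It follows that
$\ip{u_j}{f_i}_n^2\ge1/(16Nl)$ for some $j\le l$. On the other hand,
\eqref{residual} for the index $i$ gives
\[
|\nu_j-\lambda_i|\,|\ip{u_j}{f_i}_n|=|\ip{u_j}{(L-\lambda_i)f_i}_n|\le C_lt .
\]
Since $j\le l\le i$, we conclude that $\lambda_l-\nu_l\le\lambda_i-\nu_j\le C_lt$.

\subsection*{Step 3: proof of (b)}
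Let $\lambda=\lambda_l$ and $J=\{j:\lambda_j=\lambda\}$. Put
$S=\Span\{f_j:j\in J\}$ and $S_n=\Span\{u_j:j\in J\}$, and let $\Pi$ be the
orthogonal projection of $L^2(\mu_n)$ onto $S_n$. Let $\Gamma>0$ be the distance
from $\lambda$ to the rest of the spectrum of $A$. Apply Steps 1 and 2 to all
indices up to $1+\max J$. Since the $\nu_j$ are ordered, we find that
$|\nu_j-\lambda|<\Gamma/2$ exactly when $j\in J$. So every eigenvector for
$\nu_l$ lies in $S_n$, and $1+\nu_j\le C_l|\nu_j-\lambda|$ for all $j\notin J$.

For $f\in S$, write $f-\Pi f=\sum_{j\notin J}b_ju_j$, and put
$v=\sum_{j\notin J}\operatorname{sign}(\nu_j-\lambda)\,b_ju_j$. Then
$\|v\|_{1,n}=\|f-\Pi f\|_{1,n}$, and by \eqref{residual},
\[
\|v\|_{1,n}^2=\sum_{j\notin J}(1+\nu_j)b_j^2
\le C_l\sum_{j\notin J}|\nu_j-\lambda|\,b_j^2
=C_l\ip v{(L-\lambda)f}_n\le C_l\,t\,\|f\|\,\|v\|_{1,n}.
\]
Thus $\|f-\Pi f\|_{1,n}\le C_lt\|f\|$. With \eqref{gram}, this gives
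$\|\Pi f\|_n=(1+O_l(t))\|f\|$. So $\Pi:S\to S_n$ is injective, and it is onto
because the dimensions agree. A unit eigenvector $u$ for $\nu_l$ therefore
equals $\Pi f$ for some $f\in S$ with $\|f\|=1+O_l(t)$. Since
$\|f\|_{1,n}\le C_l$, the eigenfunction $f/\|f\|$ satisfies (b).

\subsection*{Step 4: proof of (a)}
The case $l=1$ is trivial. For $l\ge2$, take $u$ and $f$ as in (b). Then
$\ip uf_n\ge1/2$, and $E_n(u)=\nu_l\le2\lambda_l$ by Step 1. The first
inequality in \eqref{residual} gives
\[
\tfrac12|\nu_l-\lambda_l|\le|\ip u{(L-\lambda_l)f}_n|
\le C(t+h\sqrt{\lambda_l})\lambda_l .
\]
The event $\Omega$ does not depend on $l$, so the theorem is proved. \qed

\end{document}
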